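\documentclass[]{amsart}
\usepackage[]{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}
\title[Combinatorial cohomology and free summands]{The combinatorial cohomology of a fibre and free summands of direct images}
\author{Claude}
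\date{Autonomous unpublished manuscript}

\begin{abstract}
The weight zero part of the $i$th cohomology of a fibre of a proper map $f$ is known to be bounded by the number of generators of $R^if_*\OO$. Over a klt base, we prove that the classes which survive on the general fibre split off as free summands. For an arbitrary base this gives a sharper bound, controlled by the associated subvarieties of $R^if_*\OO$. It is optimal when these subvarieties are nested and klt.
\end{abstract}

\maketitle

Let $f:X\to Y$ be a proper morphism of complex algebraic varieties, and let $X_y$ be the reduced fibre over a point $y$. The {\em combinatorial part} of its cohomology is the lowest step $KH^i(X_y)=W_0H^i(X_y,\Q)$ of the weight filtration. For a fibre with simple normal crossings, this is the cohomology of the dual complex. Extending results of Ishii and Stepanov on rational singularities, Arapura, Bakhtary and W{\l}odarczyk \cite{abw1} proved that
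\begin{equation}\label{eq:abw}
\dim KH^i(X_y)\le \mu_y(N):=\dim N_y/m_yN_y,\qquad N=R^if_*\OO_X .
\end{equation}
Their argument, which is related to that of Du Bois and Jarraud \cite{dj}, also bounds the larger number $\dim Gr^0_FH^i(X_y)$. A version for higher weights, with a truncated de Rham complex in place of $\OO_X$, is given in \cite[\S 4]{abw2}. These are the strongest general bounds that we know of.

Our aim is to find out which generators of $N$ can come from the topology of the fibre. The basic result is a splitting theorem. If $Y$ is smooth, or more generally of klt type, then the part of $Gr_F^0H^i(X_y)$ which survives on the general fibre gives a {\em free direct summand} of $N_y$, and even of $(Rf_*\OO_X)_y$. Over any normal base, the obstruction to such a splitting is killed by the multiplier ideal (theorem~\ref{thm:split}). No flatness is assumed, and $X$ may have arbitrary singularities.

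From this we obtain an invariant $\delta_y(N)$ of the module $N_y$ such that, for every proper $f$,
\begin{equation}\label{eq:main}
\dim KH^i(X_y)\le \dim Gr^0_FH^i(X_y)\le \delta_y(N)\le
\min\Big\{\mu_y(N),\ \sum_Z b_y(Z)\,\rho_Z(N)\Big\}
\end{equation}
(theorem~\ref{thm:main}). Here $Z$ runs over the associated subvarieties of $N$, that is, the closures of its associated points $\eta$. The number of branches of $Z$ at $y$ is denoted by $b_y(Z)$, and $\rho_Z(N)$ is the dimension over $\C(Z)$ of the image in $N_\eta/m_\eta N_\eta$ of the largest finite length submodule of $N_\eta$. Thus an increase of $\mu_y(N)$ at special points is irrelevant, unless it is caused by an associated subvariety or by the meeting of several branches. When $Y$ is of klt type and $N$ is torsion free, $\delta_y(N)$ is the largest rank of a free summand of $N_y$. Even for resolutions of hypersurfaces, \eqref{eq:main} can give the bound $1$ while $\mu_y(N)$ is arbitrarily large (example~\ref{ex:hyp}). The bound by the sum over $Z$ extends to all weights (theorem~\ref{thm:higher}).

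There is a converse. Suppose that the associated subvarieties of a coherent sheaf $N$ are nested and of klt type. Then for every $i\ge 2$, the sheaf $N$ is locally $R^if_*\OO_X$ for some proper $f$ with $\dim KH^i(X_y)=\delta_y(N)$ (theorem~\ref{thm:optimal}). For such sheaves, $\delta_y(N)$ is therefore the best bound depending only on $N$. They include the sheaves of finite length, for which $\delta_y=\mu_y$. The converse fails for general $N$. In fact, we show that the best bound is not even a constructible function in algebraic families of sheaves (proposition~\ref{prop:cross}).

For $i=0$, the splitting theorem is related to the characterization of rational singularities by Kov\'acs \cite{kovacs} and Bhatt \cite{bhatt}. McDonald \cite{mcdonald} describes multiplier ideals through splittings for alterations, and Koll\'ar and Kov\'acs \cite{kk} prove that $R^if_*\OO_X$ is locally free for flat maps between varieties with rational singularities. When $f$ is a resolution, the associated subvarieties of $R^if_*\OO_X$, $i>0$, are the irrational centers of \cite{ah,kovacs2}.

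Varieties are reduced separated schemes of finite type over $\C$, and may be reducible. Singular cohomology has rational coefficients unless others are indicated, and $F$ is the Hodge filtration on its complexification. A {\em germ} $(S,s)$ is a closed point on an irreducible normal variety. It is of {\em klt type} if $(S,\Delta)$ is klt near $s$ for some $\Q$-divisor $\Delta\ge 0$.

\section{Specialization}

We need three standard facts from mixed Hodge theory. For the first two see \cite{deligne,dubois,gnpp,ps}, and for the third see \cite{sz,elzein,gnpp,saito}. If $Z$ is a closed subvariety of $X$, let $\Omega^p_{X,Z}$ be the kernel of the surjection $\Omega^p_X\to\Omega^p_Z$ of K\"ahler forms.

\begin{enumerate}
\item[(H1)] If $X$ is complete, pulling back to simplicial resolutions gives maps
$$\epsilon:H^q(X,\Omega^p_{X,Z})\to Gr^p_FH^{p+q}_c(X-Z).$$
They commute with pullbacks, exterior products and the connecting maps of triples.
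\item[(H2)] For $p=0$, the inclusion of the constants gives a map $\kappa:H^q_c(X-Z,\C)\to H^q(X,\Omega^0_{X,Z})$, and $\epsilon\kappa$ is the projection onto $Gr^0_F$. In this case $\epsilon$ is bijective if $X$ and $Z$ are unions of closed strata of a simple normal crossing divisor.
\item[(H3)] Let $X\to S$ be a proper map to a smooth curve, and $s\in S$. After a finite base change, the monodromy of $H^i$ about $s$ is unipotent, and the Hodge bundles extend to subbundles of the canonical extension. The fibre of this extension at $s$ is a mixed Hodge structure $H^i_{\lim}$, and the specialization map $H^i(X_s)\to H^i_{\lim}$ is a morphism of mixed Hodge structures.
\end{enumerate}

Now let $f:X\to Y$ be proper, and put $V=H^i(X_y)=(R^if_*\Q)_y$. For $p+q=i$, restriction to the fibre and (H1) give
$$\epsilon:(R^qf_*\Omega^p_X)_y\otimes\OO_y/m_y\to Gr^p_FV .$$
There is also a map of sheaves $\kappa:R^if_*\C\to (R^if_*\OO_X)^{an}$, and at $y$ the composite $\epsilon\kappa$ is the projection $V_\C\to Gr^0_FV$. As $W_0V_\C$ injects into $Gr_F^0V$, this recovers \eqref{eq:abw}.

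Let $g:(S,s)\to (Y,y)$ be a morphism from a germ. Choose a dense Zariski open set $S^\circ\subseteq S$ on which $g^{-1}R^if_*\Q$ is locally constant. Extend the elements of $V$ linearly to sections of this sheaf over a connected open neighbourhood $U$ of $s$. Since $S$ is normal, $U\cap S^\circ$ is connected. Hence the subspace
$$D_g=\ker\big[V\to H^i(X_{g(z)})\big],\qquad z\in U\cap S^\circ,$$
is independent of $z$ and of the other choices. It consists of the classes which die along $g$.

\begin{lemma}\label{lemma:die}
For a morphism of germs $h:(S',s')\to(S,s)$ we have $D_{gh}\subseteq D_g$, with equality if $h(S')$ meets $S^\circ$. The space $D_g$ is a sub mixed Hodge structure of $V$.
\end{lemma}

\begin{proof}
An element of $D_{gh}$ gives a section whose stalk vanishes at some point of $U$. It then vanishes on an open set, and this meets $S^\circ$. If $h(S')$ meets $S^\circ$, both kernels can be computed at the same point $z$. For the last statement we may assume that $\dim S>0$, since otherwise $D_g=0$. By the first statement we may replace $S$ by a smooth curve with unipotent monodromy. Then $D_g$ is the kernel of the specialization map in (H3).
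\end{proof}

For the rest of this section and in the next, the base is itself a germ $(S,s)$, and $D=D_{id}$. Suppose that $S$ is affine of dimension $d\ge 1$. A projective surjection $\pi:T\to S$ from a smooth connected variety is called {\em adapted} if there is an effective principal divisor $H$ through $s$ with the following properties.
\begin{itemize}
\item $S-H$ is smooth, and all $R^jf_*\Q$ are locally constant on it.
\item $\pi$ is finite and \'etale over $S-H$.
\item $B=\pi^{-1}(H)_{red}$ is a simple normal crossing divisor, and $E=\pi^{-1}(s)_{red}$ is a union of components of $B$.
\end{itemize}
We then write
$$B=E+B',\quad T^\circ=T-B,\quad E^\circ=E-B',\quad \X=(X\times_ST)_{red},$$
and let $\X^\circ\subset\X$ be the preimage of $T^\circ$. Note that $T^\circ$ is affine, and that the preimage of $E^\circ$ is $E^\circ\times X_s$. Put $P=H^{d-1}_c(E^\circ)$, and let $P_0$ be the kernel of the connecting map $P\to H^d_c(T^\circ)$. The exterior product followed by the connecting map is a morphism of mixed Hodge structures
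$$\partial_\X:P\otimes V\to H_c^{d-1+i}(E^\circ\times X_s)\to H^{d+i}_c(\X^\circ).$$

\begin{lemma}\label{lemma:top}
$\ker\partial_\X\subseteq P_0\otimes V+P\otimes D$.
\end{lemma}

\begin{proof}
Embed $S$ in an affine space with $s=0$. Choose $c>0$ so small that $S\cap\{\|x\|^2<c\}$ is connected and every $v\in V$ extends to a class $\tilde v$ on its preimage in $X$. Put $U=\{\|\pi\|^2<c\}\subseteq T$ and $U^\circ=U\cap T^\circ$. Let $\LL$ be the pullback of $R^if_*\Q$ to $T^\circ$.

Both $U^\circ$ and $T^\circ$ are Stein manifolds of dimension $d$. So their compactly supported cohomology with coefficients in any local system vanishes in degrees less than $d$. The Leray spectral sequence therefore has an edge map $H^{d+i}_c(\X^\circ)\to H^d_c(T^\circ,\LL)$, and there is a compatible one over $U^\circ$. Let $\partial_U:P\to H^d_c(U^\circ)$ be the connecting map. The class $\partial_\X(b\otimes v)$ is the extension by zero of $\partial_Ub\cup\tilde v$. Thus $\partial_\X$ followed by the edge map is, up to sign,
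$$P\otimes V\to H^d_c(U^\circ)\otimes V/D\to H^d_c(U^\circ,\LL)\to H^d_c(T^\circ,\LL).$$
Since $\ker\partial_U\subseteq P_0$, it suffices to show that the last two arrows are injective.

Over $U^\circ$, the constant sheaf $V/D$ is a sub local system of $\LL$. The quotient has $H^{d-1}_c=0$, so the middle arrow is injective.

By Poincar\'e duality, the last arrow is $H_d(U^\circ,\LL)\to H_d(T^\circ,\LL)$. We use the Morse theory argument of \cite{an}. A cycle in $U^\circ$ has compact support. Add to $\|\pi\|^2$ a small multiple of a positive strictly plurisubharmonic exhaustion of $T^\circ$, and perturb slightly. This gives a strictly plurisubharmonic Morse exhaustion $\psi$ and a regular value $c'$ such that $\{\psi\le c'\}$ contains the cycle and lies in $U^\circ$. The critical points of $\psi$ have index at most $d$, so $H_d(\{\psi\le c'\},\LL)$ injects into $H_d(T^\circ,\LL)$. Hence if the cycle bounds in $T^\circ$, it bounds in $U^\circ$.
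\end{proof}

\section{Splitting of direct images}

Let $f:X\to S$ be proper and fix $p+q=i$. Put $A=\OO_{S,s}$, with maximal ideal $m$, and $C=(Rf_*\Omega^p_X)_s$. Throughout this section, $\alpha_1,\ldots,\alpha_r\in H^q(C)$ are classes {\em whose images in $Gr^p_F(V/D)$ are linearly independent}. After shrinking $S$, we may assume that it is affine and that the $\alpha_j$ lie in $H^q(X,\Omega^p_X)$.

For a finitely generated $A$-module $M$, let $M^*$ be its Matlis dual. This is the space of $\C$-linear functionals on $M$ which vanish on $m^lM$ for some $l$. As in \cite{hr}, we will test for a splitting by tensoring with $A^*$.

Let $\pi:T\to S$ be adapted, and put
$$G=(\pi_*\omega_T(B))_s\supseteq G'=(\pi_*\omega_T(B'))_s .$$
We have $B=\lceil e\,\pi^*H\rceil$ for small rational $e>0$, and $\pi$ is generically finite. So $R^k\pi_*\omega_T(B)=0$ for $k>0$, by the relative Kawamata--Viehweg theorem \cite[1-2-3]{kmm}. Duality with supports \cite[p.~188]{lipman} identifies $H^{d-k}_E(T,\OO_T(-B))$ with $(R^k\pi_*\omega_T(B))_s^*$. Therefore
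\begin{equation}\label{eq:dual}
R\Gamma_E(T,\OO_T(-B))\cong G^*[-d].
\end{equation}
The exact sequence
\begin{equation}\label{eq:ses}
0\to\OO_T(-B)\to\OO_T(-B')\to\OO_E(-B')\to 0
\end{equation}
has a connecting map $\partial:H^{d-1}(E,\OO_E(-B'))\to G^*$. It is dual to the residue map $G\to H^0(E,\omega_E(B'))$, whose kernel is $G'$. So the image of $\partial$ is the space of functionals vanishing on $G'$.

\begin{lemma}\label{lemma:nonzero}
Suppose that $\xi_1,\ldots,\xi_r\in G^*$ vanish on $G'$, and that $\sum\xi_j\otimes\alpha_j=0$ in $H^q(G^*\otimes^L_AC)$. Then all $\xi_j=0$.
\end{lemma}

\begin{proof}
Write $\xi_j=\partial\beta_j$. Choose a compactification $\bar\X$ of $\X$. Let $Z=\bar\X-\X^\circ$, and let $Z'\subseteq Z$ be the complement of $E^\circ\times X_s$. Both are closed. In the sequence
\begin{equation}\label{eq:ses2}
0\to\Omega^p_{\bar\X,Z}\to\Omega^p_{\bar\X,Z'}\to\Omega^p_{Z,Z'}\to 0,
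\end{equation}
the last sheaf is supported on the complete subvariety $E\times X_s$ of $\X$. Over $\X$, multiplication by $p$-forms from $X$ maps the inverse image of \eqref{eq:ses} to \eqref{eq:ses2}. We get classes $\beta_j\cup\alpha_j\in H^{d-1+q}(Z,\Omega^p_{Z,Z'})$, and by \eqref{eq:dual} a morphism
$$G^*[-d]\otimes_A^LC\to R\Gamma_{E\times X_s}(\bar\X,\Omega^p_{\bar\X,Z})\to R\Gamma(\bar\X,\Omega^p_{\bar\X,Z}).$$
This morphism sends $\xi_j\otimes\alpha_j$ to the image of $\beta_j\cup\alpha_j$ under the connecting map of \eqref{eq:ses2}. So this connecting map kills $\sum\beta_j\cup\alpha_j$.

On $E\times X_s$, the class $\beta_j\cup\alpha_j$ restricts to the exterior product of $\beta_j$ and $\alpha_j|_{X_s}$. By (H1), $Gr^p_F\partial_\X$ kills $\sum\epsilon(\beta_j)\otimes\epsilon(\alpha_j)$. The functor $Gr_F^p$ is exact on mixed Hodge structures. So by lemmas~\ref{lemma:die} and \ref{lemma:top}, this element vanishes in
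$$Gr^0_F(P/P_0)\otimes Gr^p_F(V/D)\subseteq Gr^p_F(P/P_0\otimes V/D).$$
The assumption on the $\alpha_j$ now gives $\epsilon(\beta_j)\in Gr^0_FP_0$ for every $j$. By (H2), $\beta_j=\kappa(b_j)$ for some $b_j\in P_0\otimes\C$.

The sequence $0\to\C_{T^\circ}\to\C_{T-B'}\to\C_{E^\circ}\to0$ of constant sheaves extended by zero maps to the analytic form of \eqref{eq:ses}. By the definition of $P_0$, the class $\beta_j$ has zero image in $H^d_c(T^{an},\OO(-B))$. Any $w\in H^0(T,\omega_T(B))$ maps \eqref{eq:ses} to
$$0\to\omega_T\to\omega_T(E)\to\omega_E\to0,$$
and the trace on $H^{d-1}(E,\omega_E)$ factors through $H^d_c(T^{an},\omega_T)$. Therefore $\beta_j$ pairs to zero with the residue of $w$, that is, $\xi_j(w)=0$. As $S$ is affine, these $w$ are $m$-adically dense in $G$.
\end{proof}

Let $\Delta\ge0$ be a $\Q$-divisor such that $K_S+\Delta$ is $\Q$-Cartier. Write $\ell_\Delta(v)$ for the log discrepancy of a divisorial valuation $v$, extended homogeneously to multiples of $v$. The sections of the multiplier ideal $\J(S,\Delta)$ over an open set are the rational functions $a$ such that $v(a)+\ell_\Delta(v)>0$ for all $v$ centred in that set \cite[Ch.~9]{laz}. The next lemma combines a standard perturbation of the boundary with the description of multiplier ideals by traces, as in \cite{bst}.

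\begin{lemma}\label{lemma:cover}
Assume that $d\ge1$, and let $\eta_1,\ldots,\eta_r\in A^*$ be functionals which do not all vanish on $\J(S,\Delta)_s$. After shrinking $S$, there are an adapted $\pi:T\to S$ and an $A$-linear map $\tau:G\to A$ such that the $\eta_j\tau$ all vanish on $G'$, but are not all zero.
\end{lemma}

\begin{proof}
We may assume that $K_S+\Delta\sim_\Q0$. Choose a nonzero function $h_0$ vanishing at $s$ and on $\Delta$, such that $S$ is smooth and all $R^jf_*\Q$ are locally constant where $h_0\ne0$. Choose a rational $t_0\in(0,1)$ with $\J(S,\Delta+t_0\divi h_0)=\J(S,\Delta)$. Let $h_1$ be a general linear combination of generators of the $k$th power of the ideal of $s$. Put
$$H=\divi(h_0h_1),\qquad \J_t=\J(S,\Delta+tH).$$
By Bertini's theorem, $\J_t=\J_0$ on $S-\{s\}$ for $0\le t\le t_0$. The elements of $\J_{t_0}$ satisfy $v(a)>t_0k\,v(m)-\ell_\Delta(v)$ for each Rees valuation $v$ of $m$. So $(\J_{t_0})_s$ lies in any prescribed power of $m$ once $k$ is large, and we can assume that every $\eta_j$ vanishes on it.

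Let $t$ be the least number such that every $\eta_j$ vanishes on $(\J_t)_s$. This is a jumping number, so it is rational, and $0<t\le t_0$. Let $\J_-$ be the ideal $\J_{t'}$ for $t'$ slightly smaller than $t$. Some $\eta_j$ is nonzero on $(\J_-)_s$.

Put $\Delta'=\Delta+tH$. For some $n>0$ there is a rational $n$-canonical form with divisor $-n\Delta'$. It has an $n$th root $\sigma$ on a normal connected cyclic cover of $S$ which is \'etale over $S-H$. An equivariant log resolution of this cover gives an adapted $\pi:T\to S$, on which $\sigma$ is a rational $d$-form and an eigenvector of the Galois group. Let $\Gamma$ be a prime divisor over $T$, and let $v$ be the restriction of $\ord_\Gamma$ to $\C(S)$. The ramification formula gives
$$1+\ord_\Gamma(a\sigma)=v(a)+\ell_{\Delta'}(v),\qquad a\in\C(S).$$
Thus over any open subset of $S$, the form $a\sigma$ is regular if and only if $a\in\J_t$. Likewise, it is a section of $\omega_T(B)$ if and only if the right side is $\ge0$ when $v(H)>0$, and $>0$ when $v(H)=0$. This says that $a\in\J_-$.

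Define $\tau(w)=\mathrm{Tr}_{\C(T)/\C(S)}(w/\sigma)/\deg\pi$. Then $w\mapsto\tau(w)\sigma$ is the projection onto the eigenspace of $\sigma$, so it preserves $G$ and $G'$. Therefore $\tau(G)=(\J_-)_s$. If $a\sigma\in G'$, then $a\in(\J_-)_s$, and $\J_-=\J_t$ away from $s$. Hence $a\sigma$ has no pole along $B'$, and so it is regular. Thus $\tau(G')\subseteq(\J_t)_s$.
\end{proof}

\begin{thm}\label{thm:split}
Let $f:X\to S$ be a proper morphism to a germ $(S,s)$, and let $\Delta\ge0$ be such that $K_S+\Delta$ is $\Q$-Cartier. Suppose that $\alpha_1,\ldots,\alpha_r\in(R^qf_*\Omega_X^p)_s$ have linearly independent images in $Gr^p_F(H^{p+q}(X_s)/D)$. Then for every $c\in\J(S,\Delta)_s$ there is a morphism $\phi$ in the derived category of $A$-modules such that the composite
$$A^r[-q]\xrightarrow{\ \alpha\ }(Rf_*\Omega^p_X)_s\xrightarrow{\ \phi\ }A^r[-q]$$
is multiplication by $c$.
\end{thm}

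\begin{proof}
This is trivial if $S$ is a point, so assume that $d\ge 1$. Let $Q$ be the cokernel of the map $\Hom(C,A[-q])\to A^r$ given by evaluation at the $\alpha_j$. We must show that $\J(S,\Delta)_s$ annihilates $Q$. Representing $C$ by a bounded above complex of finite free modules, we see that
$$Q^*=\Big\{(\eta_j)\in(A^*)^r\ \Big|\ \sum\eta_j\otimes\alpha_j=0\text{ in }H^q(A^*\otimes^L_AC)\Big\}.$$
Suppose that some $(\eta_j)\in Q^*$ is not annihilated by $\J(S,\Delta)_s$. Then the $\eta_j$ do not all vanish on this ideal, and we can choose $\pi$ and $\tau$ as in lemma~\ref{lemma:cover}. Applying $\tau^*:A^*\to G^*$ gives $\sum\eta_j\tau\otimes\alpha_j=0$ in $H^q(G^*\otimes_A^LC)$. This contradicts lemma~\ref{lemma:nonzero}.
\end{proof}

\begin{cor}\label{cor:split}
Suppose that $(S,s)$ is of klt type.
\begin{enumerate}
\item[(a)] $(Rf_*\OO_X)_s$ has a direct summand $\bigoplus_iA^{r_i}[-i]$, where $r_i$ is the dimension of $Gr^0_F(H^i(X_s)/D)$.
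\item[(b)] For every linear functional $\lambda$ on $Gr^p_F(H^{p+q}(X_s)/D)$, the map $\lambda\epsilon:(R^qf_*\Omega^p_X)_s\to\C$ lifts to an $A$-linear map to $A$.
\end{enumerate}
\end{cor}

\begin{proof}
We can take $c=1$ in the theorem. Since $\epsilon$ is surjective for $p=0$, this gives (a). For (b), the functionals on $H^q(C)/mH^q(C)$ which lift form a subspace. Its annihilator consists of the classes $\alpha$ sent into $m$ by every map $H^q(C)\to A$. By the case $r=1$ of the theorem, such an $\alpha$ has zero image in $Gr^p_F(V/D)$.
\end{proof}

\begin{rmk}
The multiplier ideal cannot be enlarged when $S$ is Gorenstein. For a resolution $f$, with $p=q=0$ and $\alpha=1$, duality shows that the possible values of $c$ form exactly the ideal $(f_*\omega_{X/S})_s=\J(S,0)_s$.
\end{rmk}

\section{Bounds from associated subvarieties}

Let $N$ be a coherent sheaf on a variety $Y$, and let $y\in Y$. Write $N_k\subseteq N$ for the subsheaf of sections whose support has dimension at most $k$. A {\em branch} $b$ of $N$ consists of an associated subvariety $Z$ and a point $\tilde z$ over $y$ of its normalization $\tilde Z$. We regard it as a morphism $b:(\tilde Z,\tilde z)\to(Y,y)$, and put $\dim b=\dim Z$.

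Let $\Lambda_b$ be the space of functionals on $N_y/m_yN_y$ which lift to an $\OO_y$-linear map $N_y\to\OO_{S,s}$ for every morphism $(S,s)\to(\tilde Z,\tilde z)$ from a germ of klt type. If $(\tilde Z,\tilde z)$ is itself of klt type, only the identity morphism needs to be tested. Define
$$\delta_{y,k}(N)=\text{rank of the pairing }\ (N_k)_y\times\sum_{\dim b=k}\Lambda_b\to\C,$$
$$\delta_y(N)=\sum_k\delta_{y,k}(N).$$

\begin{lemma}\label{lemma:delta}
We have $\delta_y(N)\le\mu_y(N)$ and $\delta_y(N)\le\sum_Zb_y(Z)\rho_Z(N)$. If $(Y,y)$ is of klt type and $N$ is torsion free, then $\delta_y(N)$ is the largest rank of a free direct summand of $N_y$.
\end{lemma}

\begin{proof}
Let $b$ be a branch of dimension $k$ on $Z$. On a dense open subset of $Z$, the sheaf $N_{k-1}$ vanishes and $N_k\otimes\C(z)\to N\otimes\C(z)$ has rank $\rho_Z(N)$. Choose $(S,s)\to(\tilde Z,\tilde z)$ meeting this open set, where $S$ is a smooth curve, or a point if $k=0$.

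Every $\OO_y$-linear map $N_y\to\OO_{S,s}$ kills $(N_{k-1})_y$, and hence so does $\Lambda_b$. Thus $\delta_{y,k}(N)$ is at most the dimension of the stalk of $(N_k+m_yN)/(N_{k-1}+m_yN)$. Summing over $k$ gives the first inequality.

Suppose that $r$ elements of $\Lambda_b$ are independent on $(N_k)_y$. Their lifts give a map $N_y\otimes\OO_{S,s}\to\OO_{S,s}^r$, which is already surjective on $(N_k)_y\otimes\OO_{S,s}$ by Nakayama's lemma. At a general point of $S$ this gives $r\le\rho_Z(N)$, and the second inequality follows.

In the last case, $\delta_y(N)$ is the dimension of the image of $\Hom(N_y,\OO_y)$ in the dual of $N_y/m_yN_y$. This is the largest $r$ for which $N_y$ surjects onto $\OO_y^r$.
\end{proof}

Now let $f:X\to Y$ be proper, and $V=H^i(X_y)$. The branches of $N$ define an increasing filtration of $V$ by sub mixed Hodge structures
$$V_k=\bigcap_{\dim b>k}D_b,\qquad k\ge-1,$$
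where an empty intersection means $V$.

\begin{lemma}\label{lemma:support}
Any map of sheaves of vector spaces $\kappa:R^if_*\C\to N^{an}$ sends $V_k\otimes\C$ into $(N_k)^{an}_y$. In particular, it kills $V_{-1}$.
\end{lemma}

\begin{proof}
By flat base change, the associated primes of $(N/N_k)^{an}_y$ correspond to the branches of dimension greater than $k$. So a nonzero germ of a section of this sheaf contains one of these branches in its support. On the other hand, if $v\in D_b$, then $v$ and hence $\kappa(v)$ have zero stalks at the general points of the branch $b$ near $y$.
\end{proof}

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be a proper morphism of varieties, $y\in Y$ and $N=R^if_*\OO_X$. Then
$$\dim KH^i(X_y)\le \dim Gr^0_FH^i(X_y)\le\delta_y(N)\le\min\Big\{\mu_y(N),\ \sum_Zb_y(Z)\rho_Z(N)\Big\}.$$
\end{thm}

\begin{proof}
Only the middle inequality remains to be proved. Since $\epsilon\kappa$ is the projection onto $Gr^0_FV$, lemma~\ref{lemma:support} gives
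\begin{equation}\label{eq:onto}
Gr^0_FV_k\subseteq\epsilon((N_k)_y),\qquad Gr^0_FV_{-1}=0.
\end{equation}
Let $b$ be a branch, and let $\lambda$ be a functional on $Gr^0_FV$ which vanishes on $Gr^0_FD_b$. We claim that $\lambda\epsilon\in\Lambda_b$. Indeed, let $h:(S,s)\to(\tilde Z,\tilde z)$ be a morphism from a germ of klt type. By lemma~\ref{lemma:die}, $\lambda$ vanishes on $Gr^0_FD_{bh}$. Apply corollary~\ref{cor:split}(b) to $f':X'=(X\times_YS)_{red}\to S$. Composing the resulting map with the pullback $N_y\to(R^if'_*\OO_{X'})_s$ gives the required lift.

As $b$ runs over the branches of dimension $k$, the common kernel of these functionals $\lambda$ on $Gr^0_FV_k$ is
$$Gr^0_FV_k\cap\bigcap_{\dim b=k}Gr^0_FD_b=Gr^0_FV_{k-1},$$
by exactness of $Gr^0_F$. Together with \eqref{eq:onto}, this shows that $\dim Gr^0_F(V_k/V_{k-1})\le\delta_{y,k}(N)$. Now sum over $k$.
\end{proof}

\begin{cor}
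Suppose that $Y$ is irreducible and that $R^if_*\OO_X$ is torsion free. Then for a general point $z\in Y$,
$$\dim KH^i(X_y)\le b_y(Y)\,\dim H^i(X_z,\OO_{X_z}).$$
If $(Y,y)$ is of klt type, then $(R^if_*\OO_X)_y$ has a free direct summand of rank $\dim KH^i(X_y)$.
\end{cor}

\begin{proof}
The only possible associated subvariety is $Y$, and $\rho_Y$ is the generic rank. Apply the theorem and lemma~\ref{lemma:delta}.
\end{proof}

For isolated singularities, the vanishing in the next statement is in \cite{abw1}. The new part is the bound in the first remaining degree. It depends only on the generic singularities and the numbers of branches.

\begin{cor}\label{cor:cm}
Let $f:X\to Y$ be a resolution of an irreducible normal Cohen--Macaulay variety, whose singularities are rational outside a closed set of codimension $c\ge2$. Then $KH^i(X_y)=0$ for $0<i<c-1$, and
$$\dim KH^{c-1}(X_y)\le\sum_Zb_y(Z)\,\mu_Z .$$
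Here $Z$ runs over the components of codimension $c$ of the nonrational locus, and $\mu_Z$ is the number of generators of $R^{c-1}f_*\OO_X$ at the generic point of $Z$.
\end{cor}

\begin{proof}
The support of $Q=\omega_Y/f_*\omega_X$ is the nonrational locus. Duality and Grauert--Riemenschneider vanishing give $R^if_*\OO_X\cong\mathcal{E}xt^{i+1}(Q,\omega_Y)$ for $i>0$. Near a point of the support, choose a regular sequence $\mathbf{x}$ of length $c$ annihilating $Q$. Then these sheaves vanish for $0<i<c-1$, and $R^{c-1}f_*\OO_X\cong\mathcal{H}om(Q,\omega_Y/\mathbf{x}\omega_Y)$. The associated points of the last sheaf have codimension $c$, so the theorem gives the result.
\end{proof}

\begin{ex}\label{ex:hyp}
Let $e\ge4$, and let $Z\subset\C^e$ be the curve $t\mapsto(t^e,t^{e+1},\ldots,t^{2e-1})$. Let $Y$ be the hypersurface defined near $0$ by a general linear combination of generators of $I_Z^{e-1}$. It is smooth away from $Z$, and hence normal. Its generic transversal singularity is an ordinary $(e-1)$-fold point in $\C^{e-1}$, whose adjoint ideal is the maximal ideal. So the cyclic sheaf $Q$ above surjects onto $\OO_Z$ with kernel of finite length, and
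$$R^{e-3}f_*\OO_X\cong\mathcal{E}xt^{e-2}(\OO_Z,\omega_Y)=\omega_Z .$$
This sheaf needs $e-1$ generators at $0$. Thus \eqref{eq:abw} gives $\dim KH^{e-3}(X_0)\le e-1$, whereas corollary~\ref{cor:cm} gives $\dim KH^{e-3}(X_0)\le 1$.
\end{ex}

\section{Higher weights}

Following \cite[\S4]{abw2}, we replace $\OO_X$ by a truncated de Rham complex. We use relative forms, so that the direct images are coherent.

\begin{thm}\label{thm:higher}
Let $f:X\to Y$ be a proper morphism of varieties, $p\ge0$ and $N=R^if_*\Omega^{\le p}_{X/Y}$. Then
$$\dim W_pH^i(X_y)\le\dim H^i(X_y,\C)/F^{p+1}\le\min\Big\{\mu_y(N),\ \sum_Zb_y(Z)\rho_Z(N)\Big\}.$$
\end{thm}

\begin{proof}
The first inequality holds because $W_p\cap F^{p+1}=0$. The inclusion of the constants gives $\kappa:R^if_*\C\to N^{an}$. For each $z\in Y$, pulling back to a simplicial resolution of $X_z$ gives
$$\epsilon_z:N\otimes\C(z)\to H^i(X_z,\C)/F^{p+1},$$
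and $\epsilon_z\kappa$ is the projection. This proves the bound by $\mu_y(N)$, as in \cite{abw2}.

For the other bound, let $V_k$ be the filtration defined by the branches of $N$. The function $h(M)=\dim M_\C/F^{p+1}$ is additive on mixed Hodge structures. Lemma~\ref{lemma:support} gives $h(V_{-1})=0$, and $V_k/V_{k-1}$ embeds in $\bigoplus_{\dim b=k}V_k/(V_k\cap D_b)$. So it is enough to prove that
$$r:=h(V_k/(V_k\cap D_b))\le\rho_Z(N)$$
for each branch $b$ of dimension $k$ on $Z$.

Choose $v_1,\ldots,v_r\in V_k\otimes\C$ giving a basis of $(V_k/(V_k\cap D_b))_\C/F^{p+1}$. If $k>0$, take a smooth curve germ mapping to the branch $b$ and meeting a sufficiently small dense open subset of $Z$. We can assume that the monodromy is unipotent. By lemma~\ref{lemma:die}, the kernel of $V\to H^i_{\lim}$ is $D_b$. By strictness, the $v_j$ are independent in $H^i_{\lim}/F^{p+1}$. They define flat sections of the canonical extension, in which $F^{p+1}$ is a subbundle. So they remain independent in $H^i(X_z,\C)/F^{p+1}$ for all $z$ on the curve close to $y$. If $k=0$, the same holds with $z=y$.

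Therefore the $\kappa(v_j)$ are independent in $N\otimes\C(z)$. They are sections of $N_k^{an}$ by lemma~\ref{lemma:support}. We may choose $z$ so that $N_k\otimes\C(z)\to N\otimes\C(z)$ has rank $\rho_Z(N)$, and then $r\le\rho_Z(N)$.
\end{proof}

For rational singularities, the finer invariant $\delta_y$ also controls the first weight which can occur.

\begin{prop}
Let $f:X\to Y$ be a resolution of a variety with rational singularities. Then for $i\ge2$,
$$\dim W_2H^i(X_y)\le\dim Gr^1_FH^i(X_y)\le\delta_y(R^{i-1}f_*\Omega^1_X).$$
\end{prop}

\begin{proof}
We have $Gr^0_FV=0$, so $W_2V$ is of type $(1,1)$ by Hodge symmetry. Since $R^{i-1}f_*\OO_X=R^if_*\OO_X=0$, there is a map
$$\kappa:R^if_*\C\cong R^if_*\Omega^{\ge1}_{X^{an}}\to(R^{i-1}f_*\Omega^1_X)^{an},$$
and $\epsilon\kappa$ is the projection of $V_\C=F^1V_\C$ onto $Gr^1_FV$. The proof of theorem~\ref{thm:main} now applies with $Gr^1_F$ in place of $Gr_F^0$, using corollary~\ref{cor:split}(b) for $p=1$.
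\end{proof}

\section{Optimality}

We construct examples by pinching. Let $Z\subset X'$ be a closed subscheme, and $Z\to Z'$ a finite morphism. Suppose that every finite subset of $X'$ or of $Z'$ lies in an affine open set. By Ferrand's theorem \cite[5.4]{ferrand}, the pushout $X$ is a scheme with the same property. The map $X'\sqcup Z'\to X$ is finite and surjective, and the sequence
\begin{equation}\label{eq:pinch}
0\to\OO_X\to\OO_{X'}\oplus\OO_{Z'}\to\OO_Z\to0
\end{equation}
of sheaves on $X$ is exact. So if the data are defined over $Y$, with $X'$ and $Z'$ reduced and proper over $Y$, then $X$ is reduced and proper over $Y$. The scheme $Z$ need not be reduced.

In this section $Y=\Spec A$ is an affine variety. For a finite $A$-algebra $R$, let $R(y)$ be the space of $\Q$-valued functions on the fibre of $\Spec R$ over $y$. A formal $\Z$-linear combination $\psi$ of $A$-algebra homomorphisms $R_1\to R_2$ induces an $A$-linear map $\psi:R_1\to R_2$ and a linear map $\psi_y:R_1(y)\to R_2(y)$.

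\begin{lemma}\label{lemma:realize}
Let $\psi$ be as above, with $R_1$ reduced. For every $i\ge2$ there is a proper morphism of varieties $f:X\to Y$ with
$$H^i(X,\OO_X)\cong\coker\psi,\qquad KH^i(X_y)\cong\coker\psi_y .$$
\end{lemma}

\begin{proof}
Put $T_j=\Spec R_j$. Write $\psi=\sum_{\nu=1}^n\pm\psi_\nu$, adding cancelling terms so that $n\ge3$. Let $\Sigma$ be obtained by pinching $\PP^1\times T_1$ along $\{0,\infty\}\times T_1\to Y$. Then
$$H^1(\Sigma,\OO_\Sigma)=H^1(\PP^1,\OO(-0-\infty))\otimes R_1=R_1 .$$
Let $\Pi$ be a cycle of $n$ copies of $\PP^1$, with $\infty$ on each one glued to $0$ on the next. Then $H^1(\Pi\times T_2,\OO)=R_2$. Define a finite map $\Pi\times T_2\to\Sigma$ by using $z\mapsto z^{\pm1}$ and $\Spec\psi_\nu$ on the $\nu$th component. These maps agree over the nodes, where they all factor through $Y\subset\Sigma$. The $\nu$th component contributes $\pm\psi_\nu$ to the induced map on $H^1(\OO)$, so this map is $\psi$.

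Embed $\Pi\times T_2$ in a projective space $\PP_Y$, and pinch $\PP_Y$ along $\Pi\times T_2\to\Sigma$ to get $X$. By \eqref{eq:pinch}, $H^2(X,\OO_X)=\coker\psi$, and the higher cohomology vanishes. The same calculation on the fibres gives the exact Mayer--Vietoris sequence
$$KH^1(\Sigma_y)=R_1(y)\xrightarrow{\psi_y}R_2(y)=KH^1(\Pi\times T_{2,y})\to KH^2(X_y)\to0,$$
and $KH^j(X_y)=0$ for $j>2$. This settles the case $i=2$.

For $i>2$, multiply $X$ by the hypersurface $x_0\cdots x_{i-1}=0$ in $\PP^{i-1}$. For this hypersurface, both $H^*(\OO)$ and $KH^*$ are one dimensional in degrees $0$ and $i-2$, and zero otherwise. The K\"unneth formula completes the proof.
\end{proof}

\begin{thm}\label{thm:optimal}
Let $N$ be a coherent sheaf on a variety $Y$. Suppose that its associated subvarieties through $y$ are totally ordered by inclusion, and are of klt type at $y$. Let $i\ge2$. After replacing $Y$ by a neighbourhood of $y$, there is a proper morphism of varieties $f:X\to Y$ with
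$$R^if_*\OO_X\cong N,\qquad\dim KH^i(X_y)=\delta_y(N).$$
\end{thm}

\begin{proof}
Let $Z$ be an associated subvariety through $y$, of dimension $k$. Near $y$, the sheaf $N_k$ is supported on $Z$. By definition, there are $\delta_{y,k}(N)$ elements of $(N_k)_y$, and as many maps $N_y\to\OO_{Z,y}$, whose matrix of values is invertible. We can make this matrix the identity. Listing these in increasing order of $Z$, we get elements $u_j$ supported on $Z_j$ and maps $\phi_j:N_y\to\OO_{Z_j,y}$, for $1\le j\le r=\delta_y(N)$.

A map to $\OO_{Z,y}$ kills sections with smaller support, so $\phi_j(u_l)=0$ for $l<j$. By subtracting from each $u_l$ suitable multiples of the earlier ones, we can arrange that
$$\phi_j(u_j)=1,\qquad\phi_j(u_l)=0\quad(j\ne l).$$
Shrink $Y=\Spec A$ so that all this holds globally and the support of $u_j$ is exactly $Z_j$. We now regard $N$ as an $A$-module.

Put $A_j=A/\mathrm{Ann}(u_j)$ and $N'=\bigcap\ker\phi_j$. Make $A\oplus N'$ into an algebra in which $N'$ has square zero, and define
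$$R_2=(A\oplus N')\times A_1\times\cdots\times A_r,$$
$$\Theta:R_2\to N,\qquad\Theta((a,n'),a_1,\ldots,a_r)=n'+\sum a_ju_j .$$
The map $\Theta$ is surjective. Applying $\phi_j$ to an element of its kernel shows that $a_j$ is nilpotent in $A_j$. Hence the kernel is generated, as an $A$-module, by the identity element $e_0$ of the first factor and by finitely many nilpotent elements
$$\theta=\Big(\big(0,-\sum a_ju_j\big),a_1,\ldots,a_r\Big).$$
We exhibit the submodule spanned by each generator as the image of a combination of homomorphisms from a reduced algebra.

For $e_0$, take the difference of the two homomorphisms $A\times A\to R_2$ which send $(a,b)$ to $ae_0+b(1-e_0)$ and to $b$. Its image is $Ae_0$, and its image in $R_2(y)$ is $\Q e_0$.

For $\theta$, note that at a minimal prime of $A$ each $A_j$ becomes a field or zero, so that $\theta$ vanishes there. Thus $g\theta=0$ for some nonzerodivisor $g\in A$. Choose $n\ge2$ with $\theta^n=0$. The algebra $A[x]/(x^n-gx)$ is free over $A$ and generically \'etale, so it is reduced. For each integer $\nu$, it has a homomorphism $\psi_\nu$ to $R_2$ with $x\mapsto\nu\theta$. By the Vandermonde determinant, there are integers $c_0,\ldots,c_{n-1}$ such that, for $0\le l<n$, the sum $\sum_\nu c_\nu\nu^l$ is nonzero exactly when $l=1$. The image of $\sum c_\nu\psi_\nu$ is then $A\theta$. All the $\psi_\nu$ induce the same map on points and $\sum c_\nu=0$, so the induced map to $R_2(y)$ is zero.

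Let $R_1$ be the product of these reduced algebras, and let $\psi$ be the sum of the above combinations, composed with the projections. Then $\coker\psi\cong N$, and $\coker\psi_y=\Q^{r+1}/\Q e_0$. Lemma~\ref{lemma:realize} finishes the proof.
\end{proof}

\begin{ex}
The bound $\sum b_y(Z)\rho_Z$ is attained for any prescribed finite set of irreducible subvarieties $Z$ and positive integers $\rho_Z$, and any $i\ge1$. Let $\Pi_i\subset\PP^{i+1}$ be the union of the coordinate hyperplanes. Take for $X$ the disjoint union, over all $Z$, of $\rho_Z$ copies of $\tilde Z\times\Pi_i$. Then $R^if_*\OO_X=\bigoplus\OO_{\tilde Z}^{\rho_Z}$ and $\dim KH^i(X_y)=\sum b_y(Z)\rho_Z$.
\end{ex}

One might hope that theorem~\ref{thm:optimal} holds for every coherent sheaf. It does not, because the rational structure on $KH^i$ imposes an arithmetic condition when several branches meet. Let $Y=\Spec A$ be the union of the coordinate axes in $\C^4$. For $t\in\C-\{0,1\}$, put
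$$w_1=(1,0),\quad w_2=(0,1),\quad w_3=(1,1),\quad w_4=(1,t),$$
$$N(t)=A^2/(x_1w_1,\ldots,x_4w_4).$$
There are surjections $\phi_a:N(t)\to(\C^2/\C w_a)\otimes\C[x_a]$. So the functionals which lift along the $a$th axis are exactly those vanishing on $w_a$, and $\delta_0(N(t))=\mu_0(N(t))=2$.

\begin{prop}\label{prop:cross}
Let $i\ge2$. There is a proper morphism of varieties $f$ to a neighbourhood of $0\in Y$ with $R^if_*\OO_X\cong N(t)$ and $\dim KH^i(X_0)=2$ if and only if $t\in\Q$.
\end{prop}

\begin{proof}
Suppose that $f$ exists. By counting dimensions, we get isomorphisms
$$\C^2=N(t)/m_0N(t)\xrightarrow{\ \epsilon\ }Gr^0_FV\longleftarrow W_0V\otimes\C .$$
Let $D_a\subseteq V$ be the space of classes which die along the $a$th axis. Corollary~\ref{cor:split}(b) shows that $\epsilon(w_a)\in Gr^0_FD_a$. Conversely, if $v\in D_a$, then $\phi_a\kappa(v)$ vanishes on the punctured axis near $0$, and hence at $0$. Therefore $Gr^0_FD_a=\C\epsilon(w_a)$. Since $Gr^0_F(V/W_0V)=0$, this line corresponds to $W_0D_a\otimes\C$. The four lines $\C w_a$ are thus defined over $\Q$ for a single rational structure on $\C^2$. So their cross ratio is rational, which means that $t\in\Q$.

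Conversely, if $t\in\Q$, rescale the $w_a$ so that they lie in $\Z^2$. Put $R_2=A\times A$. The reduced algebra $\{(b,c)\in A\times A\mid b-c\in x_aA\}$ has three homomorphisms to $R_2$, sending $(b,c)$ to $(b,c)$, $(c,b)$ and $(c,c)$. An integral combination of them with coefficient sum zero sends $(b,c)$ to $(b-c)w_a$. This algebra has only one point over $0$, so the induced map to $R_2(0)$ is zero. Taking the product over $a$, we get $\coker\psi=N(t)$ and $\coker\psi_0=\Q^2$. Now apply lemma~\ref{lemma:realize}.
\end{proof}

\end{document}
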